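# Ghost Representations and Irreducible Characters of the N=4 Superconformal Algebras

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Closed character formulae are proved for the irreducible highest weight representations of the SU(2)$_k$-extended $N=4$ superconformal algebras. They hold for every complex highest weight, unitary or not, whenever $k+1$ is neither zero nor the inverse of an integer. When $1/(k+1)$ is an integer they hold outside a discrete set of weights. The proof realizes the algebra with ghosts of weights $(3/2,-1/2)$ and deforms the moding of the supercurrents. We also show that the universal vacuum module is irreducible at $c=-12$ and $c=-18$, the two non-critical cases left open by Gorelik and Kac.

***1. Introduction.*** A determinant formula tells us when a Verma module is reducible. The irreducible characters require more, since one must know how the null submodules overlap and whether subsingular vectors occur. This second problem is solved for the Virasoro algebra [1] and for SU(2) current algebra [2].

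For the $N=4$ superconformal algebra (SCA) [3], the determinant was conjectured by Kent and Riggs [4]. Matsuda [5] gave a Coulomb gas representation at arbitrary level, found its screening operators, and obtained null fields for the conjectured factors. The determinant formula was later proved by Kac and Wakimoto [6]. Genra [7] identified the algebra with the kernel of screening operators at generic level.

Characters are known for special families. The unitary ones were found by Eguchi and Taormina [8]; see also ref. 9. Arakawa [10] reduced the general problem to affine $psl(2|2)$, where formulae are available under integrability assumptions [11]. The simple algebras at $c=-9$ and $c=-3$ have been studied in detail [12]. To our knowledge there is no formula for general highest weights. Even the irreducibility of the vacuum module was left undecided at $c=-12,-18$ in ref. 13.

Here we determine all irreducible highest weight characters for $k+1\neq0$, $1/(k+1)\notin\mathbb Z$. The result is the Theorem of Section 5. Its main content is the two formulae for massless (atypical) representations.

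Several tools are borrowed. The ghost representation is the $N=4$ counterpart of known constructions for affine $psl(2|2)$ [14] and for $N=2$ [15], and the massive formula is the one that ref. 14 leads one to expect. The continuous moding is that of Schwimmer and Seiberg [16]. Odd reflections and Jantzen filtrations of Kac modules are standard for finite-dimensional superalgebras [17]. The new step is to use the moding as the Jantzen parameter. This leaves the bosonic module fixed, so that module can be taken irreducible, and charge conjugation then reverses the filtration.

***2. The N=4 superconformal algebras.*** We use the normalization of ref. 5. The generators are a Virasoro field $L$ with $c=6k$, SU(2)$_k$ currents $T^i$, and primary doublets $G^\pm,\bar G^\pm$ of weight $3/2$ and isospin $\pm\frac12$. The operator products (OPE's) $GG$ and $\bar G\bar G$ are regular, while $G\bar G$ closes on $L$, $T^i$ and $k$. In particular, for $\epsilon=\pm$,

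$$\{G^\epsilon_r,\bar G^{-\epsilon}_{-r}\}=2\left(L_0-\tfrac k4+2\epsilon r\,T^0_0+kr^2\right).\tag{1}$$

The charge $\hat C$ is $+1$ on $G$ and $-1$ on $\bar G$. Charge conjugation $\sigma$ is an automorphism which fixes $L,T^i$ and exchanges $G^\epsilon,\bar G^\epsilon$ up to signs. Modules are graded by $L_0,T^0_0,\hat C$, and $u^aM$ denotes $M$ with all charges raised by $a$. Throughout,

$$t=k+1\neq0,\qquad [n]=\frac{u^n-u^{-n}}{u-u^{-1}}.$$

*(a) Highest weights.* For $n\in\mathbb Z$ and $j=2n+\epsilon/2$ put

$$G(j)=G^\epsilon_{n+\alpha},\qquad \bar G(j)=\bar G^\epsilon_{n-\alpha}.$$

Both lower the degree $D=2L_0-T^0_0+2\alpha\hat C$ by $j$. For $s\in\mathbb Z$, a weight vector is called *$s$-primary* if it is killed by all generators that lower $D-s\hat C$. The odd ones are $G(j)$ with $j>-s$ and $\bar G(j)$ with $j>s$.

Our results concern the Ramond algebra, $\alpha=0$, whose highest weight vectors are the $0$-primary vectors. The Neveu–Schwarz case is equivalent to it by spectral flow [16]. A highest weight $(L_0,T^0_0)=(h,\ell)$ is given the *label* $P=(x,y)$, where

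$$x=2\ell,\qquad h=\frac k4+\frac{x^2-y^2}{4t},$$

and $y$ is defined up to sign. With ${\rm ch}={\rm Tr}\,q^{L_0-k/4}z^{2T^0_0}u^{\hat C}$ and a highest weight vector of charge zero, the Verma character is

$$E(P)=q^{\frac{x^2-y^2}{4t}}z^x\prod_{n\ge1}\frac{\prod_\pm(1+u^{\pm1}zq^n)(1+u^{\pm1}z^{-1}q^{n-1})}{(1-q^n)^2(1-z^2q^n)(1-z^{-2}q^{n-1})}.\tag{2}$$

*(b) Massless lines.* These are the lines $x\pm y=2\nu t$, $\nu\in\mathbb Z$. Let $m(P)$ be the number of them through $P$. We call $P$ *massive*, *simple* or *double* as $m(P)=0,1,2$. For $P$ on a line of index $\nu$ put

$$N_\nu(P)=\frac{E(P)}{[2]+zq^\nu+z^{-1}q^{-\nu}}.\tag{3}$$

Up to a monomial, the denominator cancels two factors of Eq. (2). Let $N(P)$ be the sum of $N_\nu(P)$ over the $m(P)$ lines through $P$. If $P^\pm$ are the points of the line with first coordinate $x\pm1$, then $E(P^\pm)=(zq^\nu)^{\pm1}E(P)$. Hence

$$E(P)=[2]N_\nu(P)+N_\nu(P^+)+N_\nu(P^-).\tag{4}$$

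*(c) Bosonic characters.* We quote the following facts [1,2,10]. For $\tau\ne0$, order $\mathbb C$ by the transitive closure of

$$x>2n\tau-x\quad\text{if}\quad x-n\tau\in\mathbb Z_{>0},\ n\le0,\quad\text{or}\quad n\tau-x\in\mathbb Z_{>0},\ n\ge1,$$

where $n$ is an integer. Let $\langle x\rangle$ stand for the character of the SU(2)$_{\tau-2}$ Verma module of spin $(x-1)/2$. The irreducible character is

$$l_\tau(x)=\sum_{x'\le x}\mu(x,x')\langle x'\rangle,$$

with $\mu$ the Möbius function of the order. For $x\in\tau\mathbb Z$ the elements below $x$ form a chain $x=x_0>x_1>\cdots$, possibly finite. Otherwise they form part of a dihedral Bruhat order, and $\mu=\pm1$ according to the parity of the distance.

For the Virasoro algebra of central charge $13+6t+6/t$, let $\langle y\rangle=\langle-y\rangle$ be the Verma character of weight $((t+1)^2-y^2)/4t$. Then $l_{-t}(y)$ is the irreducible character if $y\notin\mathbb Z_{>0}$, and is zero if $y\in\mathbb Z_{>0}$. For both algebras, the composition factors of a Verma module have multiplicity one, and its maximal submodule is a sum of Verma modules.

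Extend $E$ and $N$ bilinearly to pairs of formal sums, and define

$$\chi(x,y)=N\big(l_t(x),\,l_{-t}(y)\big).\tag{5}$$

This vanishes for $y\in\mathbb Z_{>0}$. When we write $\chi(P)$ for a label, the sign of $y$ is chosen so that $y\notin\mathbb Z_{>0}$. From now on $\tau=t$ for the first coordinate and $\tau=-t$ for the second, and we drop the subscript on $l$. Since $x'\in\pm x+2t\mathbb Z$ and $y'\in\pm y+2t\mathbb Z$, all labels below $P$ have the same value of $m$.

Suppose $1/t\notin\mathbb Z$, and call $x=n\tau$ a *wall*. Put $x^\uparrow=x+1$ if $n\le0$ and $x^\uparrow=x-1$ if $n\ge1$, and let $x^\downarrow$ be the other neighbour. The above description gives

$$\begin{aligned}
l(x)&=\langle x_0\rangle-\langle x_1\rangle,\\
l(x_i^\uparrow)&=\sum_{r\ge i}(-1)^{r-i}\big(\langle x_r^\uparrow\rangle-\langle x_r^\downarrow\rangle\big),\\
l(x^\downarrow)&=\langle x_0^\downarrow\rangle-\langle x_1^\downarrow\rangle-l(x_2^\uparrow).
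\end{aligned}\tag{6}$$

Here and below, terms containing a nonexistent $x_i$ or $y_j$ are omitted.

***3. Ghost representation.*** Take three mutually commuting systems:

- SU(2)$_{k-1}$ currents with their Sugawara tensor;
- a Virasoro field of central charge $13+6t+6/t$;
- fermionic doublets $\psi^a,\bar\psi_a$ of weights $3/2,-1/2$, with $\psi^a(z)\bar\psi_b(w)\sim\delta^a_b/(z-w)$.

The ghosts have SU(2) level $1$ and central charge $-22$. So the total $T^i$ and $L$ have level $k$ and $c=6k$. With $G^a=\psi^a$, every OPE not involving $\bar G$ holds.

*(a) The second doublet.* Write $A_{(n)}B$ for the coefficient of $(z-w)^{-n-1}$ in an OPE. For $n\geq0$, $\psi^a_{(n)}$ is the derivative with respect to the odd variable $\theta_{a,n}=\partial^n\bar\psi_a/n!$. For each component $\bar G$, the required $G\bar G$ OPE prescribes the derivatives $Z^{a,n}=G^a_{(n)}\bar G$ in terms of $L,T^i,k$.

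The Jacobi identity of the SCA and $GG\sim0$ give $\psi^a_{(n)}Z^{b,n'}+\psi^b_{(n')}Z^{a,n}=0$. This relation involves only OPE's that already hold in our representation. It is the integrability condition under which

$$\bar G=\sum_{a,n}\theta_{a,n}\,(1+\mathcal N)^{-1}Z^{a,n}$$

has the prescribed derivatives, where $\mathcal N$ counts the $\theta$'s.

A field of negative charge contains $\theta$ in every term, so it vanishes if all $\psi^a_{(n)}$ kill it. By the Jacobi identity this applies first to the differences between the two sides of the $L\bar G$ and $T\bar G$ OPE's, and then to $\bar G_{(n)}\bar G$. Thus the whole SCA is realized.

*(b) Modules.* Let $\Lambda$ be the ghost Fock space with moding $\alpha$. Let $|s\rangle$ be its state of charge $s$ killed by $\psi(j)$, $j>-s$, and by $\bar\psi(j)$, $j>s$. For a module $V$ of the two bosonic systems put

$$K(V)=V\otimes\Lambda.$$

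This functor is exact. Its matrix elements are polynomial in $\alpha$, so we may work over $\mathcal O=\mathbb C[[\alpha]]$, over its fraction field $\mathbb F$, or at $\alpha=0$. In characters, weights are always evaluated at $\alpha=0$.

Let $M(P)$ be the product of the bosonic Verma modules with parameters $x,y$. Let $V(P)$ be its irreducible quotient, and put $K(P)=K(V(P))$. The state $|-2n\rangle$ has $T^0_0=\frac12$ and $L_0=(n+\alpha)^2-\frac34$. Therefore

$${\rm ch}\,K(M(P))=E(P),\qquad {\rm ch}\,K(P)=E\big(l(x),l(y)\big).\tag{7}$$

Let $v$ be the bosonic highest weight vector and $v_s=v\otimes|s\rangle$. Its degree is $D(P)+s^2/2$, where $D(P)$ is the degree of $v_0$. It minimizes $D-s\hat C$, and so is $s$-primary. For $j=-s-\frac12=2n+\epsilon/2$, evaluating Eq. (1) on $v_{-2n}$ gives

$$G(j)v_s=v_{s+1},\qquad \bar G(-j)v_{s+1}=\varphi_jv_s,\qquad \varphi_j=\frac{(x+2\epsilon(n+\alpha)t)^2-y^2}{2t}.\tag{8}$$

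Each massless line through $P$ gives a linear factor vanishing at $\alpha=0$ in two of the $\varphi_j$, those with $\nu=-\epsilon n$. The total order of vanishing is thus $2m(P)$.

Two properties follow.

**(K1)** *For $s\ll0$, $v_s$ generates $K(M(P))$ and $K(P)$.*

By Eq. (8) it generates every $v_{s'}$, and hence $v\otimes\Lambda$ under $G=\psi$. The vectors $w$ with $w\otimes\Lambda$ in a given submodule form a bosonic submodule, which proves the claim. Comparing characters, $K(M(P))$ is the Verma module on an $s$-primary vector for $s\ll0$.

**(K2)** *At $\alpha=0$ or over $\mathbb F$, every nonzero submodule of $K(P)$ contains $v_s$ for $s\gg0$.*

Indeed, modes of $\psi$ bring any nonzero vector to the form $w\otimes|s\rangle$ with $w\neq0$. The even annihilation operators kill $|s\rangle$ and bring $w$ to $v$.

All $\varphi_j$ are nonzero in $\mathbb F$, so $K(P)$ is irreducible over $\mathbb F$.

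***4. Construction of the Jantzen filtration.*** Let $K'(V)$ be the $\sigma$-twist of $K(V)$ with moding $-\alpha$. Since the weight of $v_0$ is even in $\alpha$, the module $K'(V)$ has $s$-primary vectors $v'_s$ of the same weights as the $v_s$. Properties (K1) and (K2) hold for it with $s\ll0$ and $s\gg0$ exchanged.

For $V=M(P)$ or $V(P)$ there are homomorphisms over $\mathcal O$

$$\Phi:K(V)\to K'(V),\qquad \Phi':K'(V)\to K(V),$$

defined by $v_s\mapsto v'_s$ for one $s\ll0$, and by $v'_s\mapsto v_s$ for one $s\gg0$. For $M(P)$ they exist by the Verma property. For $V(P)$ they exist over $\mathbb F$ by irreducibility, and preserve the lattices by (K1). By Eq. (8),

$$\Phi'\Phi=\alpha^{2m}\times\text{unit},\qquad m=m(P).\tag{9}$$

Let $K^i(P)$ be the reduction at $\alpha=0$ of $\Phi^{-1}(\alpha^iK'(V(P)))$. The layers $K_i=K^i/K^{i+1}$ vanish for $i>2m$.

*(a) Top layer and symmetry.* The module

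$$S(P):=K_0(P)$$

is the image of $\Phi$ at $\alpha=0$. It is generated by $v'_s$, $s\ll0$, so it is irreducible by (K2).

By Eq. (9), an elementary divisor $\alpha^i$ of $\Phi$ corresponds to an elementary divisor $\alpha^{2m-i}$ of $\Phi'$. Up to a unit, $\Phi'$ is the $\sigma$-twist of $\Phi$ at $-\alpha$. Hence

$${\rm ch}\,K_{2m-i}(u)={\rm ch}\,K_i(u^{-1}).\tag{10}$$

Each layer is also self-dual for the contravariant duality $G(j)\leftrightarrow\bar G(-j)$. To see this, note that by (K2) and Nakayama's lemma the dual of $K(P)$ is generated by its $s$-primary vector for $s\gg0$. It is therefore the lattice $K'(V(P))$, and $\Phi$ is the Shapovalov form. That form induces a nondegenerate form on each layer.

*(b) Sum formula.* We claim that

$$\sum_i(i-m)\,{\rm ch}\,K_i(P)=(u-u^{-1})\,\chi(P).\tag{11}$$

Let $J(V)$ be the generating function of the order of $\det\Phi$ on the weight spaces of $K(V)$. Then $J(V(P))=\sum_i i\,{\rm ch}\,K_i(P)$.

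For $V=M(Q)$, the map $\Phi$ is a composite of odd reflections. Each goes from the Verma module on an $s$-primary vector to that on an $(s+1)$-primary vector, and sends the generator to $\bar G(-j)$ times the generator. Both modules are free of rank two over the algebra of their common creation operators, and the map has matrix ${\rm diag}(1,\varphi_j)$. Writing $w_j=uz^\epsilon q^{-n}$ for the weight of $G(j)$, we get

$$J(M(Q))=E(Q)\sum_j{\rm ord}(\varphi_j)\frac{w_j}{1+w_j}=mE(Q)+(u-u^{-1})N(Q).\tag{12}$$

The second equality holds because a line of index $\nu$ contributes the two weights $w_j=u(zq^\nu)^{\pm1}$.

It remains to show that $J$ is additive over the composition factors of $M=M(Q)$. Over $\mathbb F$ the module $K'(M)$ is multiplicity free, so its submodules are determined by their characters. Hence $\Phi$ maps $K(M')$ into $K'(M')$ for every submodule $M'\subset M$, and similarly for $\Phi'$.

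On an irreducible subquotient $V(Q')$ the induced maps are $f\Phi$ and $f'\Phi'$, with $f,f'\in\mathcal O$. Since $m(Q')=m(Q)$, Eq. (9) shows that $ff'$ is a unit, so $f$ is a unit. Only finitely many factors contribute to a given weight space, and additivity follows. Möbius inversion of Eq. (12) now gives Eq. (11).

*(c) Charge bound.* Let $P,P'$ be any labels and $b\le0$.

**(K3)** *For $s\ll0$, the weight of $v_s$ in $u^bS(P')$ does not occur in $K^1(P)$.*

This weight has charge $s+b$ and degree $D(P')+s^2/2$. A state of $M(Q)\otimes\Lambda$ with that charge has degree at least $D(Q)+(s+b)^2/2\ge D(Q)+s^2/2$. So only finitely many $Q$ below $P$, independently of $s$, can contribute to its coefficient in $J(V(P))$.

For each such $Q$, Eq. (12) counts states in which one of finitely many fixed modes $\psi(j)$ is occupied. The extra degree needed to occupy a fixed mode tends to infinity as $s\to-\infty$. Hence the coefficient in $J(V(P))$ vanishes, and so does that in ${\rm ch}\,K^1(P)$.

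***5. On-shell conditions and N=4 character formulae.*** From now on $\alpha=0$. Starting from a label $P_0$, go once through the indices

$$\nu=0,1,-1,2,-2,\dots$$

Whenever the current label satisfies the on-shell condition $y^2=(x-2\nu t)^2$, take one step along that line: $x\to x+1$ if $\nu\le0$, and $x\to x-1$ if $\nu>0$. We call this the *run* of $P_0$. Let $\delta$ be its number of steps, and $P=(x,y)$ its end point if $\delta$ is finite.

**Theorem.** *Let $t=k+1\ne0$, and let $\mathcal L$ be the irreducible Ramond module whose highest weight vector has label $P_0$ and charge zero. Assume that $1/t\notin\mathbb Z$, or that $P_0$ is not double. Then $\delta\le2$. Choosing $y\notin\mathbb Z_{>0}$ in the end point $P$, we have:*

*(a) If $P$ is massive, then $P=P_0$ and*

$${\rm ch}\,\mathcal L=E\big(l(x),l(y)\big).\tag{13}$$

*(b) If $P$ is simple, then*

$${\rm ch}\,\mathcal L=\frac{\chi(P)}{[\delta]}.\tag{14}$$

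*(c) If $P$ is double, then*

$${\rm ch}\,\mathcal L=\frac12\,\chi(P)-\frac1{2[2]}\sum_{i,j\in\{0,2\}}\chi(x_i^\uparrow,y_j^\uparrow).\tag{15}$$

We begin the proof by interpreting the run. Let $w$ be the $(s+1)$-primary vector of $\mathcal L$. Up to a charge shift it has the weight of $v_{s+1}$ for some label. Put $j=-s-\frac12$.

- If $\varphi_j\ne0$, then $\bar G(-j)w$ is a nonzero $s$-primary vector with the same label and shift.
- If $\varphi_j=0$, then $\bar G(-j)w$ is singular and vanishes, so $w$ itself is $s$-primary. Its weight is that of $v_s$ times $w_j$. The label therefore takes one step, and the shift increases by one.

The values $j=\frac12,\frac32,\frac52,\dots$ correspond to $\nu=0,1,-1,\dots$. So for a finite run

$$\mathcal L=u^\delta S(P).\tag{16}$$

Conversely, every $S(P)$ is an irreducible module with degree bounded below, so each $P$ ends exactly one run. We write $\delta(P)$ for its length and $H(P)=u^{\delta(P)}S(P)$. The highest weight vector of $H(P)$ has charge zero, so $H(P)$ is $\sigma$-invariant.

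A double point has $x\in t\mathbb Z$, and a simple point has $x\notin t\mathbb Z$. If $1/t\in\mathbb Z$, a run starting at a simple point therefore ends at a simple point after one step.

If $1/t\notin\mathbb Z$, two neighbouring points are never both double. Then $\delta\le2$, and $\delta(P)=1$ for double $P$. At a double point $(x,y)$ with $y\ne0$, the step along the line met later in the run leads to $(x^\uparrow,y^\uparrow)$. Hence

$$\delta(P')=2\iff P'=(x^\uparrow,y^\uparrow)\ \text{ for a double point }(x,y)\text{ with }y\ne0.\tag{17}$$

*(a) Massive end point.* Here $m=0$, so $K(P)=S(P)$, and Eq. (7) gives Eq. (13).

*(b) Simple end point.* Here $m=1$. By Eqs. (10) and (16), the left side of Eq. (11) is $(u^\delta-u^{-\delta})\,{\rm ch}\,\mathcal L$. This gives Eq. (14).

*(c) Double end point.* Now $1/t\notin\mathbb Z$, $m=2$ and $\delta=1$. By Eq. (6), the substitution $\langle x'\rangle\to\langle x'+1\rangle+\langle x'-1\rangle$ takes $l(x)$ to

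$$2l(x^\downarrow)+l(x_0^\uparrow)+l(x_2^\uparrow),$$

and likewise for $y$. Apply Eq. (4) along both lines to each term of Eq. (7), and use Eq. (14). The result is

$$2\,{\rm ch}\,K(P)=[2]\chi(P)+\sum_{P'}n(P')\,[\delta(P')]\,{\rm ch}\,H(P').\tag{18}$$

Here $P'$ runs over $\{x^\downarrow,x_0^\uparrow,x_2^\uparrow\}\times\{y^\downarrow,y_0^\uparrow,y_2^\uparrow\}$, omitting second coordinates in $\mathbb Z_{>0}$. These labels are distinct. We have $n(P')=1,2,4$ as the number of down arrows is $0,1,2$, and we put $n=0$ for all other labels.

Expand $\chi(P)=\sum g(P')\,{\rm ch}\,H(P')$, with Laurent polynomials $g$ in $u$. By Eq. (11), the layers $K_0$ and $K_4$ contribute $2\,{\rm ch}\,\mathcal L$. By (K3) and Eq. (10), a factor $u^aH(P')$ of $K_1,K_2$ or $K_3$ satisfies $|a|<\delta(P')$.

If $\delta(P')=1$, then $a=0$. The multiplicities in $K_1$ and $K_3$ are equal, and they cancel in Eq. (11).

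If $\delta(P')=2$, the multiplicity in $K_i$, $1\le i\le3$, has the form

$$A_iu^{-1}+B_i+A_{4-i}u,\qquad B_1=B_3,$$

with nonnegative integers $A_i,B_i$. Eq. (11) gives $g=A_1-A_3$. The coefficient of $u^{-1}{\rm ch}\,H(P')$ in Eq. (18) then gives

$$A_1+2A_2+3A_3=n(P').$$

So $g=0$ if $n=0$, and $g=1$ if $n=1$. By Eq. (17), all labels with $n=1$ have $\delta=2$. Denoting the right side of Eq. (15) by $Y$, we have shown that

$$Y={\rm ch}\,\mathcal L+\frac12\sum_{R\in\Sigma}g(R)\,{\rm ch}\,H(R),\qquad \Sigma=\{R:\ \delta(R)=2,\ n(R)>1\}.\tag{19}$$

If $\Sigma$ is empty we are done. Otherwise, by Eq. (17), $x^\downarrow$ or $y^\downarrow$ is adjacent to a second wall, so $2/t\in\mathbb Z$. This case includes $k=1$. We show in two steps that $g=0$ on $\Sigma$.

*Step 1: the middle layer of $K(R)$.* Consider the two classes of double points

$$\mathcal C=P+4\mathbb Z^2,\qquad \mathcal C'=P+(2,2)+4\mathbb Z^2.$$

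Each $Q\in P+(1,1)+2\mathbb Z^2$ has one neighbour of each class on its line $\nu$. Let $Y_{\mathcal C}(Q)$ be the value of $N_\nu$ at its neighbour in $\mathcal C$, and extend bilinearly.

For the walls $w$ of $\mathcal C$ put $\pi\langle w\pm1\rangle=\langle w\rangle$ and $\langle w\pm1\rangle^\natural=\langle w\pm1\rangle-\langle w\mp1\rangle$. Subtracting Eq. (4) for the two lines through a double point gives

$$Y_{\mathcal C}(f,f')=\frac12N(\pi f,\pi f')-\frac1{2[2]}N(f^\natural,f'^\natural).$$

From Eq. (6),

$$\pi l(x^\uparrow)=0,\quad l(x^\uparrow)^\natural=2l(x^\uparrow),\quad \pi l(x^\downarrow)=l(x),\quad l(x^\downarrow)^\natural=-l(x_0^\uparrow)-l(x_2^\uparrow).$$

The same holds for $\mathcal C'$.

Let $R=(x',y')\in\Sigma$. By Eq. (17) it is of type $(\uparrow,\uparrow)$ for its neighbour in $\mathcal C'$, so $Y_{\mathcal C'}(l(x'),l(y'))=-2\,{\rm ch}\,H(R)$. Eq. (4) gives ${\rm ch}\,K(R)=[2]\chi(R)+Y_{\mathcal C}+Y_{\mathcal C'}$. Subtracting the layers $u^{\mp2}H(R)$ leaves

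$${\rm ch}\,K_1(R)=Y_{\mathcal C}\big(l(x'),l(y')\big).\tag{20}$$

For $R_0=(x^\downarrow,y^\downarrow)$ the right side is $Y$. For any other $R\in\Sigma$ it is a sum of characters ${\rm ch}\,H(x_i^\uparrow,y_j^\uparrow)$. Thus *$H(R_0)$ is not a composition factor of $K(R)$ for $R\in\Sigma\setminus\{R_0\}$.*

We also have $R_0\in\Sigma$. Indeed, any other $R\in\Sigma$ shares one coordinate with $R_0$, while its remaining coordinate is $\uparrow$ for both adjacent walls. That requires $\tau>0$ for this coordinate, in which case $\uparrow$ always points towards $\tau/2$. The corresponding coordinate of $R_0$ is then $\uparrow$ for its wall in $\mathcal C'$. That wall is farther from $\tau/2$ than the wall of $P$, on the same side, and so is nonzero. Eq. (17) now applies.

*Step 2: exclusion of further factors.* Suppose $g\ne0$ somewhere on $\Sigma$. By Eqs. (19) and (20), $K_1(R_0)$ is a reducible self-dual module of finite length containing $\mathcal L$ once. It therefore has a quotient $H(R)$ with $R\in\Sigma$. By (K1), $K(R_0)$ has a unique maximal submodule, so we obtain a non-split extension

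$$0\to H(R)\to X\to u^{-2}H(R_0)\to0.$$

If $R=R_0$, both highest weight vectors have the minimal degree in $X$, and the extension splits. So $R\ne R_0$. Applying duality, then $\sigma$, then the shift $u^{-2}$, we get a non-split extension

$$0\to H(R_0)\to X'\to S(R)\to0.$$

On a lift of $v_s\in S(R)$, the operator $D-s\hat C$ equals $D(R)-s^2/2$. On $H(R_0)=u^2S(R_0)$ it is at least $D(R_0)-s^2/2-2s$. For $s\ll0$ the lift is therefore $s$-primary. It generates $X'$, which is thus a quotient of $K(M(R))$.

Let $M(Q)\subset M(R)$ be a proper Verma submodule. The image of $K(M(Q))$ in $X'$ lies in $H(R_0)$. It must vanish, because the only irreducible quotient of $K(M(Q))$ is $u^{-\delta(Q)}H(Q)$, with $\delta(Q)>0$. Hence $X'$ is a quotient of $K(R)$, contradicting Step 1. This proves Eq. (15) and the Theorem. ∎

*Examples.* Let $k$ be a positive integer, $h=k/4$, and $2\ell\in\{0,\dots,k-1\}$. The run has one step, and Eq. (14) becomes

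$${\rm ch}\,\mathcal L=\sum_{n\in\mathbb Z}\big[N_n(2nt+2\ell+1,\,2\ell+1)-N_n(2nt-2\ell-1,\,2\ell+1)\big].$$

This is the massless character of ref. 8.

For the non-unitary weight $k=1$, $h=\frac14$, $\ell=-\frac12$, the run ends at $(0,0)$. Eq. (15) gives $N_0(0,0)-N_1(4,0)$. The second term begins at the weight of the null state $(T^+_{-1})^3|h,\ell\rangle$.

**Corollary.** *The universal vacuum module is irreducible for $c=-12,-18,-24,\dots$*

The cases $c\le-24$ are due to Gorelik and Kac [13]. The following argument treats all of them together, including $t=-1$, where the vacuum weight lies outside the Theorem.

Here $t$ is a negative integer. We first check that $\delta\le2$ also holds for all runs at $t=-1$. Three successive steps, with indices $\nu_1,\nu_2,\nu_3$, would require $\nu_3=\nu_1-1$ if $\nu_2\le0$, and $\nu_3=\nu_1+1$ if $\nu_2>0$. In the order $0,1,-1,2,\dots$, the only possible index after $\nu_1$ and before $\nu_1-1$ is positive. The only possible one after $\nu_1$ and before $\nu_1+1$ is negative. So three steps are impossible.

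The Ramond image $\mathcal V$ of the vacuum module has $P_0=(t-1,t-1)$. Its run has two steps and ends at $P=(t-1,t+1)$. The bosonic characters give ${\rm ch}\,K(P)=(1-z^2q)(1-q)E(P)$, and counting the free creation operators of $\mathcal V$ gives

$$u^{-2}\,{\rm ch}\,\mathcal V={\rm ch}\,K(P)\Big/\prod_{|j|\le3/2}(1+w_j).$$

The right side counts the states of $K(P)$ in which four ghost modes are empty. Let $I$ be the maximal submodule of $\mathcal V$. Since $u^{-2}(\mathcal V/I)=S(P)$, every weight of $u^{-2}I$ occurs in $K^1(P)$.

By (K3), a factor $u^aH(P')$ of $I$ has $a-2+\delta(P')>0$, and hence $a>0$. But $I$ is $\sigma$-invariant, so also $-a>0$. Therefore $I=0$. ∎

***6. Conclusions.*** Eqs. (13)–(15) express the irreducible $N=4$ characters through the known characters of the Virasoro and SU(2) current algebras. For $k\ne-1$ and $1/(k+1)\notin\mathbb Z$ they cover every highest weight. At those levels they also determine all composition multiplicities of Verma modules, by triangular inversion.

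Two cases are not settled here. One is the critical level $k=-1$, where the Sugawara construction fails. The other is the discrete set of double weights at $1/(k+1)\in\mathbb Z$, apart from the vacuum at $c=-12$. At such weights a run can be infinite, as it is for the trivial representation at $k=0$. The module is then not a charge shift of any $S(P)$, and a further argument is needed.
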